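\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\A}{\mathbf A}
\newcommand{\M}{\mathcal M}
\newcommand{\ux}{\underline{x}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\title{Uniqueness of local time pushed equilibria\\ for time-inconsistent stopping problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study weak equilibria for the stopping of a one-dimensional diffusion under a weighted discount function, allowing all Markovian randomized stopping times. We turn the verification theorem of Bodnariu, Christensen and Lindensj\"o into a necessary and sufficient condition and use it to investigate uniqueness. For a mixture of two discount rates, a stopping time that satisfies the conditions of their theorem is the only equilibrium, and a recurrent diffusion never has two equilibria. The latter statement fails for transient diffusions, and it fails for three rates. Nevertheless, we prove that the real options problem has exactly one equilibrium for every weighted discount function whose rates have a finite second moment. This equilibrium is of threshold type, and when it is mixed it has exactly one local time push.
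\end{abstract}

\section{Introduction}\label{intro}
This paper concerns the number and the shape of the (weak) equilibria for the minimization, over stopping times $\tau$, of
\begin{align}\label{cost}
J_\tau(x):=\E_x\left(\int_0^\tau h(t)f(X_t)dt+h(\tau)g(X_\tau)\right).
\end{align}
Here (i) $h(t)=\int e^{-rt}dF(r)$ is a weighted discount function, with $F$ a probability distribution on $[0,\infty)$, (ii) $f$ and $g$ are non-negative costs, and (iii) $X$ is a one-dimensional diffusion,
\begin{align}\label{sde}
dX_t=\mu(X_t)dt+\sigma(X_t)dW_t,\quad X_0=x.
\end{align}
The standard example is the real options problem, in which $X$ is a geometric Brownian motion (GBM), $f(x)=x$, and $g$ is a constant $K>0$. Tan, Wei and Zhou \cite{TWZ} showed, for a driftless GBM, that it has a pure equilibrium if and only if $F$ satisfies an explicit inequality.

Bodnariu, Christensen and Lindensj\"o \cite{BCL} introduced mixed stopping times whose accumulated intensity is the sum of an absolutely continuous term and finitely many local times, called pushes. Their main theorem gives sufficient conditions for a threshold strategy of this kind to be an equilibrium. With it they found an equilibrium of the driftless real options problem when $F$ has two atoms. Two questions remain. The first is whether there are other equilibria, which a verification argument cannot exclude. The second is what happens for other $F$, for instance under hyperbolic discounting. The construction in \cite{BCL} solves two linear equations with one unknown for each discount rate, so it does not extend to three rates.

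We obtain the following results, all within the class of all Markovian randomized stopping times.
\begin{enumerate}
\item[(i)] We give necessary and sufficient conditions for equilibrium, without assuming a threshold form or smoothness of $J_\tau$ (Theorem \ref{thm:char}). For smooth data, every equilibrium randomizes only through an absolutely continuous intensity and at most countably many pushes (Theorem \ref{thm:push}).
\item[(ii)] When $F$ has two atoms, an equilibrium is unique as soon as its behavior does not oscillate at an attracting endpoint of the state space (Theorem \ref{thm:two}). This covers all recurrent diffusions and, for any diffusion, all equilibria delivered by the verification theorem of \cite{BCL}. Neither the endpoint condition nor the restriction to two atoms can be removed (Theorem \ref{thm:many}).
\item[(iii)] The real options problem has exactly one equilibrium for every $F$ with a finite second moment and every drift not exceeding $\min\supp F$ (Theorem \ref{thm:ro}). An explicit inequality decides whether it is a pure threshold time or a mixed threshold time with one push.
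\end{enumerate}

Section \ref{sec:prevlit} reviews related work and Section \ref{sec:model} sets up the model. Results (i) and (ii) are proved in Section \ref{sec:main}, and result (iii) in Section \ref{sec:ro}. Three technical lemmas are in the appendix.

\subsection{Previous literature}\label{sec:prevlit}
Weak equilibria for stopping problems go back to \cite{CL18,EWZ}; a different equilibrium notion is developed in \cite{HN}. Necessary and sufficient conditions are known in neighboring settings: for pure strategies in reward maximization \cite{BWZ}, for absolutely continuous intensities under a non-linear function of an expectation \cite{CL20}, and essentially also under an expectation constraint \cite{CKS}. Theorem \ref{thm:char} belongs to this line of results. Among recent contributions, \cite{WZ} constructs pure weak equilibria for finite-horizon reward maximization and \cite{LY} approximates pure equilibria by penalization. These results concern pure equilibria, which need not exist for \eqref{cost}. We know of no earlier uniqueness theorem for mixed equilibria of \eqref{cost}.

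The description of Markovian randomized stopping times by measures, and their compactness, are taken from the literature on wars of attrition \cite{DGM,CS}; Lemma \ref{lem:compact} is a simple case. Comparing $h$ with an exponential discount function at the price of an extra running term is also done in \cite{WZ}. What we need is the expression of that term through $J_\tau$ itself (Proposition \ref{prop:renewal}). The positivity argument in Section \ref{sec:uniq} was suggested by uniqueness proofs for parabolic inverse problems with integral observation \cite{PK}. The periodic equilibria in Theorem \ref{thm:many} are a diffusion analogue of the cyclic procrastination equilibria in \cite{OR}.

\section{Model and problem formulation}\label{sec:model}
\begin{assumption}
The process $X$ solves \eqref{sde} on an open interval $I$ and does not reach its endpoints. The coefficients $\mu$ and $\sigma>0$ are continuous. The function $f\ge0$ is continuous, and $g>0$ is bounded and of class $C^2$. The distribution $F$ has a finite second moment and is not a point mass.
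\end{assumption}

Terminal costs are zero on $\{\tau=\infty\}$. We write
\[
\bar r:=\int r\,dF(r),\qquad r_0:=\min\supp F,\qquad \A u:=\tfrac12\sigma^2u''+\mu u',\qquad k:=f+\A g .
\]
If $u$ is locally a difference of convex functions, then $\A u$ is a signed measure, and a function is identified with the measure that has it as Lebesgue density. Every relation involving $\A u$ includes the statement that $u$ has this regularity. The letter $C$ denotes constants that may change from line to line.

\begin{definition}[Markovian randomized stopping times]
Let $D\subset I$ be open and let $\nu\geq0$ be a locally finite measure on $D$. Let $l^y$ be the local time of $X$ at $y$, let $\mathcal E$ be an independent standard exponential variable, and set
\[
\tau^D:=\inf\{t\ge0:X_t\notin D\},\qquad
\Psi_t:=\int_D \frac{l^y_t}{\sigma^2(y)}\,\nu(dy),\qquad
\tau^{\nu,D}:=\tau^D\wedge\inf\{t\ge0:\Psi_t\ge\mathcal E\}.
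\]
The class of these stopping times is denoted by $\M$. Two of them are equal if they have the same pair $(\nu,D)$.
\end{definition}

Every randomized stopping time whose conditional survival function is a multiplicative functional of $X$ has this form; see \cite[Section 2.3]{DGM}. A density of $\nu$ is an ordinary stopping intensity and an atom is a local time push. Thus $\M$ contains the strategies of \cite{BCL}.

Let $\tau_\varepsilon:=\inf\{t\ge0:|X_t-X_0|\ge\varepsilon\}$. For $\tau,\tau'\in\M$, the time $\tau\diamond\tau'(\varepsilon)$ equals $\tau'$ on $\{\tau'\le\tau_\varepsilon\}$. On the complementary event it is obtained by starting $\tau$ afresh at time $\tau_\varepsilon$.

\begin{definition}[Equilibrium]
A stopping time $\tau\in\M$ is an equilibrium if $J_\tau$ is finite and
\[
\limsup_{\varepsilon\searrow0}\frac{J_\tau(x)-J_{\tau\diamond\tau'(\varepsilon)}(x)}{\E_x(\tau_\varepsilon)}\le0
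\qquad\text{for all }x\in I,\ \tau'\in\M .
\]
\end{definition}

The proof of Theorem \ref{thm:char} shows that it suffices to test pure deviations. On the strategies of \cite{BCL}, this definition therefore agrees with theirs.

\begin{definition}[Threshold stopping times]
A pure threshold time is $\inf\{t\ge0:X_t\ge\ux\}$. A mixed threshold time with thresholds $\ux<\bar x$ has $D=I\cap(-\infty,\bar x)$ and
\[
\Psi_t=\lambda_0\, l^{\ux}_t+\int_0^t\lambda(X_s)\one_{\{\ux\le X_s<\bar x\}}ds,
\]
where $\lambda_0>0$ is the push and $\lambda(\cdot)\ge0$ is the intensity.
\end{definition}

\subsection{Initial observations}
We shall use the following \emph{maximum principle}, which follows from the It\^o--Tanaka formula and optional stopping. Let $r>0$, and let $u$ be bounded with $(r-\A)u\ge0$ on an open interval $O\subset I$. If $u$ has non-negative limits at those endpoints of $O$ that lie in $I$, then $u\ge0$ on $O$.

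Fix $\tau=\tau^{\nu,D}$ and put
\[
w_r(x):=\E_x\left(\int_0^\tau e^{-rt}f(X_t)dt+e^{-r\tau}g(X_\tau)\right),\qquad
J:=J_\tau=\int w_r\,dF(r),\qquad Q:=\int rw_r\,dF(r).
\]
Since $X$ is regular and $g>0$, we have $J>0$ everywhere unless $D=I$ and $\nu=0$.

\begin{proposition}\label{prop:eq}
If $J$ is finite, then $J$, $Q$ and $\int r^2w_r\,dF(r)$ are continuous on $I$. Outside $D$ we have $J=g$ and $Q=\bar rg$, while on $D$
\begin{align}
\A J&=Q-f-(g-J)\nu,\label{eqJ}\\
\A Q&=\int r(rw_r-f)\,dF(r)-(\bar rg-Q)\nu.\label{eqQ}
\end{align}
\end{proposition}
\begin{proof}
The function $r\mapsto w_r(x)$ is non-increasing. Hence $w_r\le J/F([0,r])$ is finite everywhere for $F$-a.e.\ $r$, and Chebyshev's integral inequality gives $\int r^jw_r\,dF\le J\int r^jdF$ for $j=1,2$. By Lemma \ref{lem:FK}, $w_r$ is continuous, satisfies $\A w_r=rw_r-f-(g-w_r)\nu$ on $D$, and its supremum over a compact interval is integrable against $(1+r^2)dF(r)$. Dominated convergence and Fubini's theorem give the claims.
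\end{proof}

Let $R_su(x):=\E_x\int_0^\infty e^{-st}u(X_t)dt$, and define
\[
V:=\bar rJ-Q,\qquad v_s(x):=\E_x\int_0^\tau e^{-st}J(X_t)dt,\qquad N_s:=R_sJ-v_s .
\]

\begin{proposition}\label{prop:renewal}
There is a finite measure $\rho\neq0$ on $(r_0,\infty)$ such that
\begin{align}\label{rho}
\left(\int\frac{dF(r)}{z+r}\right)^{-1}=z+\bar r-\int\frac{d\rho(s)}{z+s},\qquad z>-r_0 .
\end{align}
If $J$ is bounded, then
\begin{align}\label{eqV}
V=\int v_s\,d\rho(s)\ \text{ on }I,\qquad (s-\A)v_s=J-v_s\nu\ \text{ on }D.
\end{align}
Moreover, for $s>0$ the function $N_s\geq0$ is continuous and $s$-excessive. Thus $(s-\A)N_s$ is a non-negative measure on $I$, equal to $v_s\nu$ on $D$.
\end{proposition}
\begin{proof}
The reciprocal Cauchy transform of a probability distribution with mean $\bar r$ and finite variance has the form $\zeta-\bar r-\int(\zeta-s)^{-1}d\rho(s)$, where $\rho\ge0$ has total mass equal to the variance \cite[Proposition 2.2]{Ma}. For $F$ this function is analytic and real on $(-\infty,r_0)$, so $\rho$ vanishes there by Stieltjes inversion. Taking $\zeta=-z$ gives \eqref{rho}. The left side of \eqref{rho} is positive, which excludes an atom at $r_0$ and shows that $\int s^{-1}d\rho\le\bar r$.

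Let $\kappa(t):=\int e^{-st}d\rho(s)$. Inverting Laplace transforms in \eqref{rho} gives $h'+\bar rh=\kappa*h$. By Tonelli's theorem and the Markov property,
\[
V(x)=\E_x\left(\int_0^\tau(\kappa*h)(t)f(X_t)dt+(\kappa*h)(\tau)g(X_\tau)\right)
=\int_0^\infty\kappa(t)\,\E_x\left(J(X_t)\one_{\{t<\tau\}}\right)dt .
\]
This is the first identity in \eqref{eqV}. The second one and the continuity follow from Lemma \ref{lem:FK}.

The survival function $S_t=e^{-\Psi_t}\one_{\{t<\tau^D\}}$ is multiplicative, so $S_{T+t}\le S_t\circ\theta_T$ for every stopping time $T$ of $X$, where $\theta_T$ is the shift. Hence
\[
N_s(x)=\E_x\int_0^\infty e^{-st}(1-S_t)J(X_t)dt\ge\E_x\left(e^{-sT}N_s(X_T)\right).\qedhere
\]
\end{proof}

Note that $v_s$ and $V$ vanish outside $D$, and are positive at every $x\in D$ with $J(x)>0$.

\section{Main theoretical results}\label{sec:main}
\subsection{A characterization theorem}

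\begin{theorem}[Characterization]\label{thm:char}
For $\tau=\tau^{\nu,D}\in\M$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\tau$ is an equilibrium.
\item[(b)] $J\le g$ and $\A J+f-Q\ge0$ on $I$.
\item[(c)] The following four conditions hold:
\begin{align}
J&\le g&&\text{on }I,\tag{I}\label{c1}\\
J&=g&&\text{on }\supp\nu,\tag{II}\label{c2}\\
f+\A g-\bar rg&\ge0&&\text{on }I\setminus D,\tag{III}\label{c3}\\
J'\text{ exists and }J'&=g'&&\text{on }I\cap\partial D.\tag{IV}\label{c4}
\end{align}
\end{enumerate}
In this case $J\in C^1(I)\cap C^2(D)$, $J'$ is locally Lipschitz, and
\begin{align}\label{eqEq}
(\bar r-\A)J=f+V-(k-\bar rg)\one_{I\setminus D}\qquad\text{on }I.
\end{align}
\end{theorem}

\begin{remark}\label{rem:BCL}
The verification theorem in \cite[Section 3.1]{BCL} concerns threshold times. It assumes that $J$ is piecewise $C^2$, that $J<g$ to the left of $\ux$ and $J=g$ to the right, that \eqref{c3} holds, and that there is smooth fit at $\ux$. These assumptions imply (c). Theorem \ref{thm:char} also shows that smooth fit at a push is automatic.
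\end{remark}

The proof rests on a single expansion that is valid for all deviations.

\begin{lemma}\label{lem:exp}
Let $J$ be finite, let $\tau'\in\M$, and put $T=\tau'\wedge\tau_\varepsilon$. Then, as $\varepsilon\searrow0$,
\[
J_{\tau\diamond\tau'(\varepsilon)}(x)=\E_x\left(J(X_T)+\int_0^T(f-Q)(X_t)dt\right)+\E_x\left((g-J)(X_T)\one_{\{\tau'\le\tau_\varepsilon\}}\right)+o(\E_x\tau_\varepsilon).
\]
\end{lemma}
\begin{proof}
The running cost up to $T$ is $\int_0^Tf(X_t)dt+O(T^2)$. On $\{\tau'>\tau_\varepsilon\}$ the conditional expected remaining cost is
\[
\int e^{-rT}w_r(X_T)dF(r)=J(X_T)-TQ(X_T)+O(T^2),
\]
by Proposition \ref{prop:eq}. On $\{\tau'\le\tau_\varepsilon\}$ it is $h(T)g(X_T)=g(X_T)-TQ(X_T)+O(T)$. Since $Q$ is continuous, replacing $TQ(X_T)$ by $\int_0^TQ(X_t)dt$ changes the expectation by $o(\E_x\tau_\varepsilon)$.

The mean exit time from $(x-\varepsilon,x+\varepsilon)$ is $O(\varepsilon^2)$ uniformly in the starting point, and is of exact order $\varepsilon^2$ from $x$. The Markov property then gives $\E_x\tau_\varepsilon^2=O(\varepsilon^4)$. Finally,
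\[
\E_x\left(T\one_{\{\tau'\le\tau_\varepsilon\}}\right)\le(\E_x\tau_\varepsilon^2)^{1/2}\,\Pb_x(0<\tau'\le\tau_\varepsilon)^{1/2}=o(\varepsilon^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
(b)$\Rightarrow$(a). In Lemma \ref{lem:exp}, the first expectation is at least $J(x)$ by the It\^o--Tanaka formula, and the second is non-negative.

(a)$\Rightarrow$(b). The deviation $\tau'=0$ gives $J\le g$. Fix $c>0$ and choose $\psi\in C^2(I)$ with $\A\psi=f-Q+c$. Lemma \ref{lem:exp} with $\tau'=\infty$ shows that $\E_x(J+\psi)(X_{\tau_\varepsilon})>(J+\psi)(x)$ for each $x$ and all small $\varepsilon$. Hence $J+\psi$ minus an affine function of the scale function never has a local maximum. So $J+\psi$ is a convex function of the scale function, that is, $\A J+f-Q+c\ge0$. Let $c\searrow0$.

Conditions (b) and (c) are unaffected by passing to natural scale, so we now take $\mu=0$. Put $U=g-J$.

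(b)$\Rightarrow$(c). By \eqref{eqJ}, $-U\nu\ge0$, which gives \eqref{c2}. We have $U\ge0$ and $\A U\le k-Q$. Thus $U'$ has no upward jumps, and so $U'$ exists and vanishes at each zero of $U$. This gives \eqref{c4}. If \eqref{c3} failed at $x\notin D$, then $k-Q<0$ near $x$, and $U$ would be strictly concave near its minimum point $x$.

(c)$\Rightarrow$(b). By \eqref{c2} and \eqref{eqJ}, $U\in C^2(D)$ and $\A U=k-Q$ on $D$. Hence $U'$ has a limit at each endpoint in $I$ of a component of $D$, and this limit is zero by \eqref{c4}. Also $U'=0$ on $I\setminus D$. As $k-Q$ is locally bounded on $I$, it follows that $U'$ is locally Lipschitz on $I$, with $U''=0$ a.e.\ outside $D$. Therefore
\[
\A J+f-Q=(k-\bar rg)\one_{I\setminus D}\ge0 .
\]
This proves (b) and the final assertions.
\end{proof}

\subsection{The form of mixed equilibria}
The next result shows that singular continuous randomization does not occur for smooth data, and it locates the pushes.

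\begin{theorem}\label{thm:push}
Suppose $k\in C^2(I)$ and let $\tau^{\nu,D}$ be an equilibrium. Then $\nu$ is the sum of a measure $\lambda(x)dx$ and of atoms at endpoints of components of $\{J<g\}$. We have $\lambda=0$ on $\{J<g\}$. Almost everywhere on $D\cap\{J=g\}$ we have $\bar rg-k>0$ and
\begin{align}\label{intensity}
\lambda=\frac{\int r(rw_r-f)\,dF(r)-\A k}{\bar rg-k}.
\end{align}
\end{theorem}
\begin{proof}
Take $\mu=0$. Let $n$ be the numerator in \eqref{intensity}, a continuous function. On $D$ put $Y:=\A(g-J)=k-Q$. By \eqref{eqQ} and \eqref{c2}, $\A Y=V\nu-n$.

Let $Z^*$ be the set of points of $D$ that are limits of $\{J=g\}$ from both sides. Every other point of $D\cap\{J=g\}$ is an endpoint of a component of $\{J<g\}$, and there are at most countably many such points. By Rolle's theorem, zeros of $Y$ accumulate from both sides at each $x\in Z^*$. So $Y(x)=Y'(x\pm)=0$, and in particular $\bar rg(x)-k(x)=V(x)>0$. For points $x\le y$ of $Z^*$ in the same component of $D$ we obtain
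\[
\int_{[x,y]}\sigma^{-2}V\,d\nu=\int_x^y\sigma^{-2}n\,dz .
\]
Thus the restriction of $\nu$ to $Z^*$ is absolutely continuous. Letting $y\searrow x$ within $Z^*$, Lebesgue's differentiation theorem identifies its density as $n/V$.
\end{proof}

\subsection{Uniqueness for two discount rates}
An endpoint of $I$ is called \emph{attracting} if the scale function has a finite limit there. The diffusion is recurrent exactly when neither endpoint is attracting.

\begin{theorem}[Uniqueness]\label{thm:two}
Let $h(t)=pe^{-r_1t}+(1-p)e^{-r_2t}$ with $0<r_1<r_2$ and $p\in(0,1)$. Let $\tau$ be an equilibrium, and suppose that each attracting endpoint has a neighborhood in which either $J_\tau<g$ throughout or $J_\tau=g$ throughout. Then $\tau$ is the only equilibrium in $\M$.

In particular, a recurrent diffusion has at most one equilibrium. For any diffusion, a threshold time satisfying the conditions recalled in Remark \ref{rem:BCL} is the only equilibrium.
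\end{theorem}

Here \eqref{rho} gives $\rho=c\,\delta_s$, where
\[
s=r_1+r_2-\bar r,\qquad c=s\bar r-r_1r_2=(\bar r-r_1)(r_2-\bar r).
\]
We work in natural scale. Consider two equilibria, labelled $1$ and $2$, and put
\[
u:=J_1-J_2,\qquad v:=v_s^1-v_s^2,\qquad \eta_i:=(k-\bar rg)\one_{I\setminus D_i},\qquad \xi_i:=(s-\A)N_s^i .
\]
The functions $u$ and $v$ are bounded, and $\eta_i,\xi_i$ are non-negative measures carried by $\{J_i=g\}$. With $\eta=\eta_1-\eta_2$ and $\xi=\xi_1-\xi_2$, equation \eqref{eqEq} and Proposition \ref{prop:renewal} give
\begin{align}\label{system}
\A u=\bar ru-cv+\eta,\qquad \A v=sv-u+\xi\qquad\text{on }I.
\end{align}

\begin{lemma}\label{lem:Phi}
Let $\vartheta=(r_1+r_2)/c$ and $\Phi:=uv'-u'v+\vartheta uu'$, where $v'$ is the right derivative. Then
\[
d\Phi\ge\left(\vartheta (u')^2+\frac{2}{c\sigma^2}\left((cv-\bar ru)^2+r_1r_2u^2\right)\right)dx .
\]
\end{lemma}
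\begin{proof}
We have $u\ge0$ on $\{J_1=g\}$ and $u\le0$ on $\{J_2=g\}$, so $u\xi\ge0$ and $u\eta\ge0$. Also $v\le0$ outside $D_1$ and $v\ge0$ outside $D_2$, so $v\eta\le0$. By \eqref{system},
\[
\tfrac12\sigma^2d\Phi=u\A v-v\A u+\vartheta u\A u+\tfrac12\sigma^2\vartheta(u')^2
\ge cv^2-2\bar ruv+(\vartheta\bar r-1)u^2+\tfrac12\sigma^2\vartheta(u')^2 .
\]
It remains to note that $\vartheta\bar r-1=(\bar r^2+r_1r_2)/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let equilibrium $1$ be $\tau$. If $\Phi\equiv0$, then $u=v=0$ by Lemma \ref{lem:Phi}. If the common cost function vanishes somewhere, both equilibria never stop. Otherwise $D_i=\{v_s^i>0\}$, and \eqref{eqV} determines $\nu_i$. In both cases the equilibria coincide.

Suppose that $\Phi\not\equiv0$. Reflecting the state space changes the sign of $\Phi$, while interchanging the labels does not. As $\Phi$ is non-decreasing, we may assume that $\Phi\ge\varepsilon>0$ on $[x_0,\beta)$, where $\beta$ is the right endpoint of $I$.

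\emph{Case 1: $\beta=\infty$.} Let $P(x):=\int_{x_0}^x\Phi$, so that $P(x)\to\infty$. We have $\Phi=(uv+\vartheta u^2/2)'-2u'v$, and $\vartheta\int_{x_0}^x(u')^2\le\Phi(x)$ by Lemma \ref{lem:Phi}. Therefore
\[
P(x)\le C+C\int_{x_0}^x|u'|\le C+C\sqrt{(x-x_0)\Phi(x)} .
\]
For large $x$ this gives $P'/P^2\ge1/(C(x-x_0))$. The left side is integrable at infinity and the right side is not, a contradiction.

\emph{Case 2: $\beta<\infty$.} At a zero of $u$ in $[x_0,\beta)$ we have $-u'v=\Phi>0$. So these zeros are simple, and the sign of $v$ alternates along them. If $J_1=g$ near $\beta$, then $u\ge0$ there, hence $u>0$, and so $J_2<g$ near $\beta$. After interchanging the labels and increasing $x_0$ if necessary, the hypothesis thus lets us assume that $J_2<g$ on $[x_0,\beta)$. Then $\eta,\xi\ge0$ there. By \eqref{system}, the bounded function $y:=u+(\bar r-r_1)v$ satisfies
\begin{align}\label{sub}
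(r_1-\A)y\le0,\qquad (r_2-\A)u\le(r_2-\bar r)y\qquad\text{on }(x_0,\beta).
\end{align}
Let $\varphi(x):=\E_xe^{-r_1T_{x_0}}$, where $T_{x_0}$ is the hitting time of $x_0$. Then $\varphi(x)\le(\beta-x)/(\beta-x_0)$. By the maximum principle, $y/\varphi$ is non-increasing, so $y$ changes sign at most once. At zeros of $u$ the signs of $y$ and $v$ agree. Hence $u$ has finitely many zeros in $[x_0,\beta)$, and after increasing $x_0$ it has none. If $u<0$, then also $J_1<g$ on $[x_0,\beta)$, and we interchange the labels once more. So we may assume both \eqref{sub} and $u>0$.

The maximum principle and \eqref{sub} give first $y\le C\varphi$ and then $u\le C\varphi$. Thus $P(x):=\int_{x_0}^xu^{-2}$ tends to infinity as $x\nearrow\beta$. Now
\[
(v/u+\vartheta\log u)'=\Phi/u^2\ge\varepsilon P',
\]
and $\log u$ is bounded above. Hence $y/u\ge P/C$ near $\beta$, and so $uP\le C(\beta-x)$. This means that $P'/P^2\ge C^{-2}(\beta-x)^{-2}$, which again contradicts the integrability of $P'/P^2$.
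\end{proof}

\subsection{Multiple equilibria}

\begin{theorem}\label{thm:many}
There are two equilibria with different cost functions in each of the following cases.
\begin{enumerate}
\item[(i)] The discount function is any one of those in Theorem \ref{thm:two}, $X$ is a suitable Brownian motion with drift, $f$ is a suitable constant, and $g$ is a suitable periodic function.
\item[(ii)] $F$ is a suitable distribution with three positive atoms, $X$ is a suitable recurrent diffusion with smooth coefficients, and $f,g$ are suitable bounded functions. Each of the two equilibria consists of a single push.
\end{enumerate}
\end{theorem}
\begin{proof}
In both examples $D=I=\mathbb R$, so only \eqref{c1} and \eqref{c2} have to be checked. The cost of a strategy depends on $g$ only through its values on $\supp\nu$. We may therefore choose the rest of $g$ at the end.

(i) Let $dX_t=dt+\sqrt\varepsilon\,dW_t$, $f\equiv f_0$, $\nu=\sum_{n\in\mathbb Z}\delta_{2n}$, and $g=1$ on $\mathbb Z$. With $\omega=\sqrt{1+2\varepsilon r}$, the bounded solution of $(r-\A)G_r=\nu$ is
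\[
G_r(x)=\frac1\omega\sum_{n\in\mathbb Z}\exp\frac{(2n-x)-\omega|2n-x|}{\varepsilon}.
\]
Then $w_r=f_0/r+c_rG_r$, where $c_r=1-w_r(0)=(1-f_0/r)/(1+G_r(0))$. As $\varepsilon\searrow0$, the difference $\Delta_r:=G_r(0)-G_r(1)$ tends to $1/(1+e^{-r})$. Fix $\varepsilon$ such that $\Delta_{r_2}>\Delta_{r_1}$. Choose $f_0\in(r_1,r_2)$ with $pc_{r_1}+(1-p)c_{r_2}=0$. Then $J=1$ on $2\mathbb Z$, so $J\in C^2(\mathbb R)$ by \eqref{eqJ}, and
\[
J(0)-J(1)=(1-p)c_{r_2}(\Delta_{r_2}-\Delta_{r_1})>0 .
\]
Hence there is a $1$-periodic $C^2$ function $g\ge\max\{J,J(\cdot-1)\}$ that equals $J$ near the even integers. Both $\nu$ and its translate by $1$ are equilibria.

(ii) Let $dX_t=\sigma(X_t)dW_t$ and $m=2/\sigma^2$, and let $G_r$ be the Green function of $rm-d^2/dx^2$ on $\mathbb R$. Never stopping has the costs $w^0_r=\int G_r(\cdot,z)f(z)m(z)dz$ and $J^0=\int w_r^0dF$. For $\nu=\ell\delta_y/m(y)$ we have
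\[
w_r=w_r^0+\ell c_rG_r(\cdot,y),\qquad c_r=g(y)-w_r(y)=\frac{g(y)-w_r^0(y)}{1+\ell G_r(y,y)} .
\]
For $f\not\equiv0$, choose $g(y)>0$ such that $\int c_r\,dF=0$. The resulting cost function $J^{y,\ell}$ equals $g(y)$ at $y$, is of class $C^2$, and satisfies
\[
J^{y,\ell}(x)=J^0(x)-\ell M(x,y)+O(\ell^2),\qquad M(x,y):=\operatorname{Cov}_F\left(G_r(x,y),w_r^0(y)\right).
\]
Suppose that the matrix $M=(M(x,y))_{x,y\in\{0,1\}}$ has positive entries and a negative determinant. Choose a ratio $\ell_1/\ell_0$ strictly between $M(0,0)/M(0,1)$ and $M(1,0)/M(1,1)$, and then take $\ell_0$ small. We get
\[
J^{0,\ell_0}(1)<J^{1,\ell_1}(1),\qquad J^{1,\ell_1}(0)<J^{0,\ell_0}(0).
\]
So some bounded $C^2$ function $g$ dominates both cost functions and equals $J^{y,\ell_y}$ near $y$, for $y=0,1$. Both pushes are then equilibria. It remains to find data with such a matrix $M$.

We first treat a limiting model. Let $I_1=(-3,3)$, $I_2=(-1,2)$ and $I_3=(0,2-\varepsilon)$. Let $G_i$ be the Dirichlet Green function of $-d^2/dx^2$ on $I_i$, extended by zero. Put
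\[
\phi=3\varepsilon^{-2}\delta_{-1}+3\varepsilon^{-1}\delta_{2-\varepsilon},\qquad
p_1=6\varepsilon^3,\qquad p_3=75\varepsilon,\qquad p_2=1-p_1-p_3,
\]
and $w_i=\int G_i(\cdot,z)\phi(dz)$. For $y\in\{0,1\}$ we have $w_1(y)=\varepsilon^{-2}(3-y)+O(\varepsilon^{-1})$, $w_2(y)=1+y$ and $w_3(y)=0$. On $\{0,1\}^2$, as $\varepsilon\searrow0$,
\[
G_1-G_2=\frac16\begin{pmatrix}5&4\\4&4\end{pmatrix},\qquad
G_2-G_3\to\frac16\begin{pmatrix}4&2\\2&1\end{pmatrix}.
\]
The covariance $M(x,y)=\sum_{i<j}p_ip_j(G_i-G_j)(x,y)(w_i-w_j)(y)$ therefore satisfies
\[
\varepsilon^{-1}M\to\begin{pmatrix}15&8\\12&8\end{pmatrix}+\begin{pmatrix}50&50\\25&25\end{pmatrix}=\begin{pmatrix}65&58\\37&33\end{pmatrix},
\]
and the limit has determinant $-1$. Fix a small $\varepsilon$. Then replace $\phi$ by a smooth compactly supported density so close to it that the strict inequalities persist.

To realize this limit, take bounded smooth functions $\chi_i\ge0$ that vanish exactly on $\overline{I_i}$ and equal $1$ outside a compact set. Let $F$ give mass $p_i$ to $r_i=n^{2i}$, and set
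\[
m=n^{-7}+\sum_{i=1}^3n^{1-2i}\chi_i,\qquad f=\phi/m .
\]
The diffusion is in natural scale on $\mathbb R$, hence recurrent. We have $r_im\le3/n$ on $I_i$, and $r_im\ge\max\{n\chi_i,\chi_1\}$ everywhere. The Feynman--Kac formula and dominated convergence give $G_{r_i}\to G_i$ and $w^0_{r_i}\to w_i$ as $n\to\infty$. So $M$ has the required properties for large $n$.
\end{proof}

\section{The real options problem}\label{sec:ro}
Let $I=(0,\infty)$, $f(x)=x$, $g\equiv K$ and
\[
dX_t=bX_tdt+\sigma X_tdW_t,\qquad b\le r_0 .
\]
The condition on $b$ holds whenever never stopping has a finite cost, as is assumed in \cite{BCL,TWZ}. It also holds for every $F$ in the driftless case. In particular we allow $b=0$ and $h(t)=1/(1+t)$, where never stopping has infinite cost.

Let $\alpha_-(r)<\alpha_+(r)$ be the roots of $q(\theta)=r$, where $q(\theta):=\frac12\sigma^2\theta(\theta-1)+b\theta$, and put
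\[
\bar x:=\bar rK,\qquad x_*:=K\,\frac{\int\alpha_+(r)\,dF(r)}{\int\left(\frac12\sigma^2\alpha_+(r)+b\right)^{-1}dF(r)} .
\]

\begin{theorem}\label{thm:ro}
The real options problem has exactly one equilibrium in $\M$. Its cost function is concave and continuously differentiable.
\begin{enumerate}
\item[(i)] If $x_*\ge\bar x$, the equilibrium is the pure threshold time with threshold $x_*$.
\item[(ii)] If $x_*<\bar x$, it is a mixed threshold time with upper threshold $\bar x$, a lower threshold $\ux\in(0,\bar x)$, and a strictly positive push at $\ux$. Its intensity is
\begin{align}\label{ro-int}
\lambda(x)=\frac{\int r^2w_r(x)\,dF(r)-(\bar r+b)x}{\bar x-x},\qquad \ux\le x<\bar x,
\end{align}
and the numerator is continuous and strictly positive on $[\ux,\bar x]$.
\end{enumerate}
\end{theorem}

For $b=0$, the inequality $x_*\ge\bar x$ and the equilibrium in (i) are those of \cite{TWZ}. If moreover $F$ has two positive atoms, the equilibrium in (ii) is the one computed in \cite{BCL}. We prove existence, then the threshold form of every equilibrium, and finally uniqueness.

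By rescaling time, and $F$, $b$, $K$ with it, we assume from now on that $\sigma^2=2$. Then $\A u=x^2u''+bxu'$ and $\A x^\theta=q(\theta)x^\theta$. The function $q$ is strictly convex with $q(0),q(1)\le r_0$. Hence $\alpha_-(r)\le0$ and $\alpha_+(r)\ge1$ for $r\ge r_0$. Together with \eqref{rho}, convexity also gives
\begin{align}\label{gap}
q(\theta)<r_0\quad\text{and}\quad\int\frac{d\rho(s)}{s-q(\theta)}<\bar r-q(\theta),\qquad0<\theta<1 .
\end{align}

\subsection{Equilibrium existence}
The classical problem with the single rate $\bar r$ has value $K$ on $[x_0,\infty)$, where $x_0=(\bar r+\alpha_+(\bar r))K>\bar x$; see \cite[Section 3.1]{TWZ}. Fix $L>x_0$.

\begin{lemma}\label{lem:apriori}
There is $\ell\in(0,L)$ such that the following hold for all $\tau^{\nu,D}\in\M$.
\begin{enumerate}
\item[(i)] If \eqref{c1} and \eqref{c2} hold, then $J=K$ on $[x_0,\infty)$.
\item[(ii)] If $D\subset(0,L)$, then $w_r\le B:=K+L/(r_0-q(1/2))$ for $r\geq r_0$. Moreover, $J(x)<K$ whenever $x\le\ell$ and $Q(x)\le x$.
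\item[(iii)] If $(0,\ell)\subset D\subset(0,L)$ and $\nu((0,\ell))=0$, then $J$, $Q$, $xJ'$ and $x^2J''$ are $O(\sqrt x)$ as $x\searrow0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) On $\{J<K\}$ we have $(\bar r-\A)J=x+V\ge x$. With $T$ the exit time from this set, it follows that $J(x)\ge\E_x(\int_0^Te^{-\bar rt}X_tdt+e^{-\bar rT}K)$. This is at least the value of the classical problem.

(ii) Since $\E_x\sqrt{X_t}=e^{q(1/2)t}\sqrt x$,
\begin{align}\label{running}
\E_x\int_0^\tau e^{-r_0t}X_tdt\le\frac{\sqrt{Lx}}{r_0-q(1/2)} .
\end{align}
This gives the bound $B$. Next, $Q(x)\ge K|h'(1)|\,\Pb_x(\tau\le1)$. So $Q(x)\le x$ implies
\[
J(x)\le\frac{\sqrt{Lx}}{r_0-q(1/2)}+\frac{x}{|h'(1)|}+Kh(1).
\]
Choose $\ell$ such that the right side is less than $K$ for $x\le\ell$.

(iii) Here $X_\tau\ge\ell$ on $\{\tau<\infty\}$, and $e^{-r_0t}\sqrt{X_t}$ is a supermartingale. So the expected terminal cost is at most $K\sqrt{x/\ell}$. With \eqref{running} we get $J=O(\sqrt x)$. The same bound holds for $Q\le\bar rJ$ and for $\A J=Q-x$. In the variable $\log x$, the operator $\A$ has constant coefficients. The mean value theorem and Gronwall's inequality on unit intervals then bound the derivatives.
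\end{proof}

\begin{proposition}\label{prop:exist}
An equilibrium exists.
\end{proposition}
\begin{proof}
Fix $n$. For $u\in C[\ell,L]$ with $0\le u\le B$, let $J^u$ be the cost function for $D=(0,L)$ and $\nu=n(u-K)^+\one_{[\ell,L)}dx$. Then $0\le J^u\le B$. By \eqref{eqJ}, the functions $J^u$ are uniformly Lipschitz on $[\ell,L]$. By Lemma \ref{lem:compact}, the map $u\mapsto J^u|_{[\ell,L]}$ is therefore continuous. Schauder's theorem gives a fixed point. Its measure $\nu_n$ and its functions $J_n,Q_n$ satisfy
\[
\A J_n+x-Q_n=n\left((J_n-K)^+\right)^2\one_{[\ell,L)}\qquad\text{on }(0,L).
\]
By Lemma \ref{lem:compact}, along a subsequence $J_n$ and $Q_n$ converge boundedly and pointwise to the functions $J$ and $Q$ of a strategy as in Lemma \ref{lem:apriori}(iii). The left side above converges in distributions. Hence $\A J+x-Q\ge0$ on $(0,L)$. Dividing by $n$ before taking the limit gives $J\le K$ on $[\ell,L)$.

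Suppose that $J>K$ somewhere in $(0,\ell)$. As $J(0+)=0$, the function $J$ then has an interior maximum point $x<\ell$ with $J(x)>K$. There $Q(x)-x=\A J(x)\le0$, contrary to Lemma \ref{lem:apriori}(ii). So \eqref{c1} holds, and \eqref{c2} follows from \eqref{eqJ}. By Lemma \ref{lem:apriori}(i), $J=K$ on $(x_0,\infty)$, and there $\A J+x-Q\ge x-\bar x>0$. Since $x_0<L$, condition (b) of Theorem \ref{thm:char} holds on all of $I$.
\end{proof}

\subsection{Every equilibrium is of threshold type}

\begin{proposition}\label{prop:threshold}
For every equilibrium, $J$ is concave, $\{J=K\}=[a,\infty)$ for some $a>\ell$, and $D=(0,\max\{a,\bar x\})$. If $a\ge\bar x$, then $\nu=0$. If $a<\bar x$, the equilibrium has the form described in Theorem \ref{thm:ro}(ii), with $\ux=a$.
\end{proposition}
\begin{proof}
\emph{Step 1: the set $Z=\{J=K\}$.} We have
\begin{align}\label{QZ}
J'(x)=0\quad\text{and}\quad Q(x)\le x\qquad\text{for }x\in Z .
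\end{align}
The inequality follows from $\A J(x)\le0$ if $x\in D$, and from \eqref{c3} otherwise. Condition \eqref{c3} also gives $(0,\bar x)\subset D$. At an interior point $x$ of $Z\cap D$ we have $Q(x)=x$, so $\bar x-x=V(x)>0$. By Lemma \ref{lem:apriori}(i), it follows that $D\subset(0,L)$. Then $Z\cap(0,\ell]=\emptyset$ by \eqref{QZ} and Lemma \ref{lem:apriori}(ii).

The function $\Gamma:=-x^2J''$ vanishes a.e.\ on $Z$ and is locally bounded. By Lemma \ref{lem:apriori}(iii), it satisfies $|\Gamma|\le C\min\{1,\sqrt x\}$. On $D$ it equals $x-Q+bxJ'$.

\emph{Step 2: an inequality for $\Gamma$.} Let $s>r_0$. Applying the excessivity of $N_s$ at hitting times of points shows that $N_sx^{-\alpha_+(s)}$ is non-increasing and $N_sx^{-\alpha_-(s)}$ is non-decreasing. That is,
\[
\alpha_-N_s\le xN_s'\le\alpha_+N_s .
\]
Since $s-b\alpha_\pm=\alpha_\pm(\alpha_\pm-1)\ge0$, we get $sN_s-bxN_s'\ge0$. Hence
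\[
x^2N_s''=sN_s-bxN_s'-v_s\nu\ge-v_s\nu\qquad\text{on }D.
\]
In the variable $\log x$ the resolvent $R_s$ is a convolution, so $x^2d^2/dx^2$ commutes with $R_s$ as well as with $\A$. Thus $-x^2v_s''\ge R_s\Gamma-v_s\nu$. Applying $-x^2d^2/dx^2$ to $(\bar r-\A)J=x+V$ yields
\begin{align}\label{Gamma}
(\bar r-\A)\Gamma\ge\int R_s\Gamma\,d\rho(s)-V\nu\qquad\text{on }D .
\end{align}

\emph{Step 3: concavity.} Let $m:=\operatorname{ess\,sup}\Gamma^-/\sqrt x<\infty$ and
\[
\gamma:=\frac1{\bar r-q(1/2)}\int\frac{d\rho(s)}{s-q(1/2)} .
\]
By \eqref{gap}, $\gamma<1$. On a component of $\{J<K\}$ we have $\nu=0$, so \eqref{Gamma} gives $(\bar r-\A)(\Gamma+\gamma m\sqrt x)\ge0$. By \eqref{QZ}, $\Gamma$ has non-negative limits at the endpoints of the component that lie in $I$. The maximum principle gives $m\le\gamma m$, so $m=0$.

Thus $J$ is concave, and $Z=[a,\infty)$ for some $a>\ell$. Step 1 now gives $D=(0,\max\{a,\bar x\})$. If $a\ge\bar x$, then $\nu=0$ by \eqref{c2}.

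\emph{Step 4: the case $a<\bar x$.} By Theorem \ref{thm:push}, $\nu$ consists of the density \eqref{ro-int} and possibly an atom at $a$. Since $J(0+)=0$, the function $\Gamma$ is not identically zero. Hence $\int R_s\Gamma\,d\rho$ is continuous and strictly positive on $I$. On $(a,\bar x)$ we have $\Gamma=0$ and $V=\bar x-x$. By \eqref{Gamma}, the numerator in \eqref{ro-int} is at least $\int R_s\Gamma\,d\rho$ there, and by continuity also at $a$ and $\bar x$.

On $(0,a)$ we have $\Gamma\ge0$ and $(\bar r-\A)\Gamma>0$. Also $\Gamma(a)=0$, because $J\in C^2(D)$. Hopf's lemma gives $\Gamma'(a-)<0$. Comparing the atoms at $a$ in \eqref{Gamma}, we find $V(a)\nu(\{a\})\ge-a^2\Gamma'(a-)>0$.
\end{proof}

\subsection{Uniqueness and the type of the equilibrium}\label{sec:uniq}

\begin{proposition}\label{prop:unique}
There is at most one equilibrium.
\end{proposition}
\begin{proof}
Take two equilibria whose thresholds from Proposition \ref{prop:threshold} are $a_1\le a_2$. Divide the state variable of equilibrium $i$ by $a_i$, which does not change $\A$. It becomes an equilibrium for the running cost $a_ix$, with
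\[
\{J_i=K\}=[1,\infty),\qquad D_i=(0,\max\{1,\bar x/a_i\}).
\]
We work on $D:=D_2=(0,d)$, which is contained in $D_1$. The symbol $\Delta$ denotes a quantity of equilibrium $2$ minus the same quantity of equilibrium $1$. Put
\[
u:=\Delta J,\qquad Y:=(r_0-\A)u,\qquad Y_s:=u-(s-r_0)\Delta v_s\quad(s>r_0).
\]
The function $u\in C^1(I)\cap C^2(D)$ vanishes on $[1,\infty)$. The function $Y$ is continuous on $D$ and vanishes on $[1,d)$, whereas $\nu_1$ and $\nu_2$ vanish on $(0,1)$. By Lemma \ref{lem:apriori}(iii) and $v_s^i\le R_sJ_i$, the functions $u$, $Y$ and $Y_s$ are $O(\sqrt x)$. Furthermore
\[
Y(1-)=(a_2-\bar x)^+-(a_1-\bar x)^+\ge0,\qquad Y_s(d)=(s-r_0)v_s^1(d)\ge0 .
\]
So the negative parts $Y^-$ and $Y_s^-$ vanish at $d$.

\emph{Step 1: a linear system.} By \eqref{eqV}, $(s-\A+\nu_2)\Delta v_s=u-v_s^1\Delta\nu$ on $D$. Since $u\nu_2=0$, this gives
\begin{align}\label{Ys}
(s-\A+\nu_2)Y_s=Y+(s-r_0)v_s^1\Delta\nu .
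\end{align}
By \eqref{eqEq},
\begin{align}\label{du}
(\bar r-\A)u=x\Delta a+\int\Delta v_s\,d\rho(s)\qquad\text{on }D.
\end{align}
The left side vanishes on $[1,d)$. Applying $r_0-\A+\nu_2$ to \eqref{du} therefore gives
\begin{align}\label{Y}
(\bar r-\A)Y+V^1\Delta\nu=\int Y_s\,d\rho(s)+x\Delta a\,(r_0-b+\nu_2)\ \ge\ \int Y_s\,d\rho(s).
\end{align}

\emph{Step 2: positivity.} Let $\pi$ be the negative part of the measure $\Delta\nu$ on $D$. We use Kato's inequality, which states that $\A(z^-)\ge-\one_{\{z<0\}}\A z$ when $z$ is locally a difference of convex functions. We claim that on $D$
\begin{align}
(s-\A)Y_s^-&\le Y^-+(s-r_0)v_s^1\pi,\label{K1}\\
(\bar r-\A)Y^-+V^1\pi&\le\int Y_s^-\,d\rho(s).\label{K2}
\end{align}
Inequality \eqref{K1} follows from \eqref{Ys} and Kato's inequality. On $(0,1)$, \eqref{K2} follows in the same way from \eqref{Y}. On $(1,d)$ it follows from \eqref{Y} and $Y=0$. If $d>1$, the atom of \eqref{Y} at $1$ gives $V^1(1)\pi(\{1\})\le Y'(1-)^+$, while the atom of $(\bar r-\A)Y^-$ at $1$ is $-Y'(1-)^+$. This proves \eqref{K2}.

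Write $\langle\xi\rangle:=\int_Dx^{-5/4}\xi(dx)$ and $q:=q(1/4)$. We have $\langle Y^-\rangle<\infty$. Also $\langle V^1\pi\rangle\le\langle V^1\nu_1\rangle<\infty$ by Proposition \ref{prop:threshold}. Lemma \ref{lem:mellin}, applied first to \eqref{K1} and then to \eqref{K2}, gives
\[
(s-q)\langle Y_s^-\rangle\le\langle Y^-\rangle+(s-r_0)\langle v_s^1\pi\rangle,\qquad
(\bar r-q)\langle Y^-\rangle+\langle V^1\pi\rangle\le\int\langle Y_s^-\rangle\,d\rho(s).
\]
Insert the first inequality into the second and use $V^1=\int v_s^1d\rho$. The result is
\[
\left(\bar r-q-\int\frac{d\rho(s)}{s-q}\right)\langle Y^-\rangle+\int\frac{r_0-q}{s-q}\,\langle v_s^1\pi\rangle\,d\rho(s)\le0 .
\]
All coefficients are positive by \eqref{gap}, and $v_s^1>0$ on $D$. Hence $Y\ge0$ and $\Delta\nu\ge0$ on $D$, and then also $Y_s\ge0$.

\emph{Step 3: smooth fit.} Let $\alpha_\pm=\alpha_\pm(r_0)$. Since $u(1)=u'(1)=0$, variation of constants gives, for $x<1$,
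\[
x^{-\alpha_-}u(x)=-\frac1{\alpha_+-\alpha_-}\int_x^1\left(1-(x/y)^{\alpha_+-\alpha_-}\right)y^{-\alpha_--1}Y(y)\,dy .
\]
As $x\searrow0$ the left side tends to zero, because $\alpha_-\le0$. By monotone convergence $Y=0$, and so $u=0$.

At any $x\in(0,1)$, \eqref{Y} now forces $Y_s(x)=0$, and hence $\Delta v_s(x)=0$, for $\rho$-a.e.\ $s$. By \eqref{du}, $a_1=a_2$. Thus $D_1=D_2$. We may now interchange the labels in Step 2, which gives $\Delta\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ro}]
By Theorem \ref{thm:char} and Propositions \ref{prop:exist}--\ref{prop:unique}, it only remains to show that the equilibrium is pure if and only if $x_*\ge\bar x$. Write $\alpha=\alpha_+(r)$, so that $r-b=(\alpha-1)(\alpha+b)$ and $\alpha+b=1-\alpha_-(r)\ge1$. The pure threshold time with threshold $a$ has
\[
w_r(x)=\frac x{r-b}+\left(K-\frac a{r-b}\right)\left(\frac xa\right)^\alpha,\qquad x\le a,
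\]
understood as a limit if $r=b$. Hence
\[
aJ'(a-)=\int\left(\alpha K-\frac a{\alpha+b}\right)dF,\qquad
x^2J''(x)=\int\alpha\left((\alpha-1)K-\frac a{\alpha+b}\right)\left(\frac xa\right)^\alpha dF .
\]
So \eqref{c4} means $a=x_*$, and \eqref{c3} means $a\ge\bar x$. A pure equilibrium therefore requires $x_*\ge\bar x$.

Conversely, let $a=x_*\ge\bar x$. The expression $(\alpha-1)K-a/(\alpha+b)$ is increasing in $\alpha>-b$ and has a zero $\alpha^*$. As in \cite{TWZ}, this single change of sign gives concavity: for $x<a$,
\[
x^2J''(x)\le(x/a)^{\alpha^*}a^2J''(a-)=(x/a)^{\alpha^*}(\bar x-a)\le0 .
\]
Together with $J'(a)=0$ this gives $J\le K$. By Theorem \ref{thm:char}, the threshold time is an equilibrium.
\end{proof}

\begin{remark}
A power $X^\gamma$ with $\gamma>0$ is a GBM with drift $q(\gamma)$. Theorem \ref{thm:ro} therefore also solves the problem with running cost $x^\gamma$ whenever $q(\gamma)\le r_0$. We do not treat drifts $b>r_0$, and we do not determine for which $F$ with more than two points of support the conclusion of Theorem \ref{thm:two} holds.
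\end{remark}

\appendix
\section{Appendix}
\subsection{Results related to randomized stopping times}

\begin{lemma}\label{lem:FK}
Let $\tau=\tau^{\nu,D}$ and $r\ge0$, and let $\phi,\gamma\ge0$ be continuous functions. Suppose that
\[
u(x)=\E_x\left(\int_0^\tau e^{-rt}\phi(X_t)dt+e^{-r\tau}\gamma(X_\tau)\right)
\]
is finite on $I$. Then $u$ is continuous and $(r-\A)u=\phi+(\gamma-u)\nu$ on $D$. For $[c,d]\subset I$ we have $\sup_{[c,d]}u\le u(c)+u(d)+C$, with $C$ independent of $r$.
\end{lemma}
\begin{proof}
Let $T$ be the exit time from $(c,d)$. For $x\in[c,d]$, the strong Markov property gives
\begin{align}\label{SM}
u(x)=\E_x\left(\int_0^{\tau\wedge T}e^{-rt}\phi(X_t)dt+e^{-r\tau}\gamma(X_\tau)\one_{\{\tau<T\}}+e^{-rT}u(X_T)\one_{\{\tau\ge T\}}\right).
\end{align}
The bound follows. As $x\searrow c$ we have $\E_xT\to0$, and $\sup_{t\le T}|X_t-c|\to0$ in probability. If $c\notin D$, then $u(c)=\gamma(c)$, so \eqref{SM} shows that $u$ is right-continuous at $c$. Left continuity is proved in the same way.

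Now let $[c,d]\subset D$, so that $\nu$ is finite on $[c,d]$. The homogeneous equation $(r-\A+\nu)z=0$ has a two-dimensional solution space. Since $r,\nu\ge0$, only the zero solution vanishes at both endpoints. So the inhomogeneous equation has a solution $\tilde u$ with boundary values $u(c)$ and $u(d)$. The It\^o--Tanaka formula for $e^{-rt-\Psi_t}\tilde u(X_t)$ shows that $\tilde u$ equals the right side of \eqref{SM}.
\end{proof}

\begin{lemma}\label{lem:compact}
In the setting of Section \ref{sec:ro}, let $\nu_n$ be finite measures on $[\ell,L)$ and let $\tau_n=\tau^{\nu_n,(0,L)}$. Let $D$ be open with $(0,\ell)\subset D\subset(0,L)$. Suppose that $\nu_n\to\nu$ vaguely on $D$, and that $\nu_n(O)\to\infty$ for each open set $O$ that meets $(0,L)\setminus D$. Then $J_n$ and $Q_n$ converge boundedly and pointwise to the functions $J$ and $Q$ of $\tau=\tau^{\nu,D}$. Every sequence $(\nu_n)$ has a subsequence satisfying these hypotheses for some $(\nu,D)$.
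\end{lemma}
\begin{proof}
For the last claim, pass to a subsequence along which the mass of every rational open interval converges in $[0,\infty]$. Let $D$ consist of the points of $(0,L)$ that lie in such an interval with a finite limit. Then use vague compactness on $D$.

For the first claim, use the same $X$ and $\mathcal E$ for all $n$. If $t<\tau^D$, then $y\mapsto l_t^y$ is continuous with compact support in $D$, so $\Psi^n_t\to\Psi_t$. If $t>\tau^D$, then either $X_{\tau^D}\ge L$, or $y\mapsto l_t^y$ is a.s.\ positive near the point $X_{\tau^D}\in(0,L)\setminus D$. In the latter case $\Psi_t^n\to\infty$. Since a.s.\ $\Psi_t\ne\mathcal E$ for all rational $t$, we get $\tau_n\to\tau$ a.s.

Hence $e^{-r\tau_n}\one_{\{\tau_n<\infty\}}\to e^{-r\tau}\one_{\{\tau<\infty\}}$ for $r>0$. If $r_0=0$, this also holds for $r=0$, because then $b\le0$, $X_t\to0$, and no stopping occurs below $\ell$. The running costs are dominated by \eqref{running} for the exit time from $(0,L)$. So $w_r^n\to w_r$ for all $r\ge r_0$, and $w_r^n\le B$. Integration over $r$ completes the proof.
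\end{proof}

\subsection{A result used in Section \ref{sec:uniq}}

\begin{lemma}\label{lem:mellin}
Let $\A z=x^2z''+bxz'$ and $\langle\xi\rangle=\int_{(0,d)}x^{-5/4}\xi(dx)$. Let $z\ge0$ be continuous on $(0,d]$, with $z(d)=0$ and $z=O(\sqrt x)$. Suppose that $(s-\A)z\le\xi$ on $(0,d)$, where $s>0$ and $\xi$ is a signed measure with $\langle|\xi|\rangle<\infty$. Then
\[
(s-q(1/4))\langle z\rangle\le\langle\xi\rangle .
\]
\end{lemma}
\begin{proof}
We have $(x^bz')'\ge-x^{b-2}|\xi|$, and $|\xi|$ is finite near $d$. So $z'(d-)$ exists in $(-\infty,\infty]$. It is non-positive because $z\ge0=z(d)$. The inequality $(s-\A)z\le\xi$ therefore persists on $(0,\infty)$ when $z$ and $\xi$ are extended by zero.

Let $\chi$ be smooth with values in $[0,1]$, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Test the inequality against $x^{-5/4}\chi(nx)$. The formal adjoint of $\A$ multiplies $x^{-5/4}$ by $q(1/4)$, and the terms containing derivatives of $\chi$ contribute $O(n^{-1/4})$. Let $n\to\infty$.
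\end{proof}

\end{document}
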